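\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newtheorem*{thmfour}{Theorem 4}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\plin}{\pi_{\mathrm{lin}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hE}{\widehat{E}}
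\newcommand{\hG}{\widehat{G}}
\newcommand{\Marcut}{M\u{a}rcu\c{t}}

\title{Normal forms and moduli of Poisson structures\\ around symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper extends the normal form theorem around symplectic leaves of Crainic and \Marcut. Theorem 1 shows that the leaf need not be compact. Theorem 2 also gives up the vanishing of the second cohomology; linearization then fails, and it is replaced by a complete classification of the Poisson structures with a given first jet. Theorem 3 is a necessary and sufficient condition for the first jet to determine the Poisson structure. Theorem 4 passes from leaves to Poisson submanifolds.\\

\noindent\underline{\textbf{The normal form problem}}\\

Let $S$ be an embedded symplectic leaf of a Poisson manifold $(M,\pi)$. The first jet of $\pi$ along $S$ amounts to the symplectic form $\omega_S$ and the transitive Lie algebroid $A_S=T^*M_{|S}$. From these data Vorobjev \cite{V1} built a local model $\plin$. One calls $\pi$ \textbf{linearizable} around $S$ if it is isomorphic to $\plin$ near $S$, by a diffeomorphism which is the identity on $S$. The problem is to decide this from the first jet.

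For a fixed point with compact semisimple isotropy Lie algebra, linearizability is Conn's theorem \cite{Conn}. Crainic and \Marcut\ proved it when the Poisson homotopy bundle $P$, the 1-connected principal bundle integrating $A_S$, is smooth and compact and has $H^2(P)=0$; see \cite{CM} and Theorem 2 of \cite{Thesis}. By the Nash--Moser method, \Marcut\ showed that any compact integrating bundle with $H^2(P)=0$ suffices \cite{Thesis,Rig}. The strongest first order result known to us is that of Fernandes and \Marcut\ \cite{FM}. It gives linearization around a Poisson submanifold whose restricted Lie algebroid integrates to a compact Hausdorff groupoid with no second cohomology in its fibers. For a leaf, this is again the theorem of \cite{Rig}.\\

\noindent\underline{\textbf{The main results of this paper}}\\

\textbf{Theorem 1: The normal form around non-compact leaves}

\begin{thmone}
Let $S$ be an embedded symplectic leaf with finitely generated fundamental group. If $A_S$ is integrable by a principal bundle $P$ with compact structure group and $H^2(P)=0$, then $\pi$ is linearizable around $S$.
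\end{thmone}

For compact $S$ this is the normal form theorem of \cite{Rig}. If $P$ is the Poisson homotopy bundle, then $\pi_1(S)$ is automatically finite, so the compactness of the leaf can simply be deleted from the theorem of \cite{CM}. Under these hypotheses the conclusion was known at the formal level \cite[Section 5.1]{Thesis}.

\medskip
\textbf{Theorem 2: The moduli space of a first jet}
\medskip

Call a germ of diffeomorphism along $S$ \textbf{strict} if it induces the identity on $S$ and on the normal bundle of $S$. Let $\g$ be the isotropy Lie algebra, and let $\I$ be the space of germs at $0$ of Casimir functions on $\g^*$ whose value and differential vanish at $0$.

\begin{thmtwo}
Let $S$ be an embedded symplectic leaf with finitely generated fundamental group. Suppose that $A_S$ is integrable by a connected principal $G$-bundle $P$, with $G$ compact and $H^1(P)=0$. Then the germs of Poisson structures with the same first jet as $\pi$ along $S$, up to strict isomorphism, are in bijection with
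\[\Hom_G(H_2(P),\I).\]
The linearizable ones correspond to $0$.
\end{thmtwo}

This applies whenever the Poisson homotopy group is smooth and compact. Every such germ has the leaves of the local model, and the invariant records the symplectic areas of certain 2-cycles in them. The complete version of the theorem, in section \ref{S_statement}, does not require $A_S$ to be integrable, and it contains Theorem 1.

\medskip
\textbf{Theorem 3: A sharp criterion}
\medskip

When $\g$ is compact, with center $\z$, and $\pi_1(S)$ is finite, the first jet determines a finite cover $\hS\to S$ and a linear map $c:\z^*\to H^2(\hS)$; see section \ref{S_statement}.

\begin{thmthree}
Let $S$ be an embedded symplectic leaf of positive codimension, with finite fundamental group and compact isotropy Lie algebra. The following are equivalent:
\begin{enumerate}[(a)]
\item every Poisson structure with the first jet of $\pi$ along $S$ is linearizable;
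\item every Poisson structure with the infinite jet of $\plin$ along $S$ is linearizable;
\item $c$ is onto and $\dim\ker c\leq 1$.
\end{enumerate}
\end{thmthree}

\textbf{Theorem 4: From leaves to Poisson submanifolds}

\begin{thmfour}
Let $Z\subset M$ be a closed embedded Poisson submanifold. Suppose that, for every leaf $S\subset Z$, the Lie algebroid $A_S$ is integrable by a compact principal bundle $P_S$. If $\pi$ is linearizable around each of these leaves, which is the case if $H^2(P_S)=0$, then $\pi$ is linearizable around $Z$ in the sense of \cite{FM}.
\end{thmfour}

This contains the normal form theorem of \cite{FM}. The submanifold $Z$ may be non-compact, and no groupoid over $Z$ is required.

\section{Full statement of Theorem 2}\label{S_statement}

\subsection{The first order data and the local model}

Using a tubular neighborhood, we place $\pi$ on the normal bundle $E\to S$. All objects on $E$ are germs along $S$, or along an open subset of $S$. Such germs form sheaves on $S$, and a time dependent vector field which vanishes on $S$ has a flow up to time one near $S$. Neither fact needs $S$ to be compact. We write $\m$ for the ideal of functions vanishing on $S$, $\m^2$ for those vanishing together with their differential, and $m_t$ for multiplication by $t$ on $E$. Homology and cohomology have real coefficients.

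Let $\Omega^k_E$ be the space of horizontal $k$-forms on $E$, viewed as forms on $S$ with values in functions on the fibers. By \cite{V1} (see also \cite[Section 4.2]{Thesis}), $\pi$ is equivalent to a \textbf{triple} $(\{\cdot,\cdot\},D,F)$. Here $\{\cdot,\cdot\}$ is a vertical Poisson bracket, $D$ is an Ehresmann connection with horizontal lifts $D_X$, and $F\in\Omega^2_E$. They are related to $\pi$ by
\begin{equation}\label{E_triple}
\pi^\sharp(\iota_XF)=D_X,\qquad \pi^\sharp(dg-Dg)=\{g,\cdot\}.
\end{equation}
Braces will always denote the vertical bracket. Extending $D$ to $\Omega^\bullet_E$ by the Koszul formula, the Jacobi identity for $\pi$ becomes
\begin{equation}\label{E_structure}
D\{g,h\}=\{Dg,h\}+\{g,Dh\},\qquad D^2g=\{F,g\},\qquad DF=0.
\end{equation}
That $(S,\omega_S)$ is a leaf means that the bracket vanishes on $S$, that $S$ is horizontal, and that $F_{|S}=\omega_S$. A function $g$ is a Casimir of $\pi$ exactly when $\{g,\cdot\}=0$ and $Dg=0$.

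We regard sections of $\g_S:=E^*$ as linear functions on $E$. Modulo $\m^2$, the triple gives a Lie algebra bundle structure on $\g_S$, a linear connection $\nabla$ preserving it, and a form $R\in\Omega^2(S,\g_S)$ with $F\equiv\omega_S+R$. These satisfy $\nabla^2=[R,\cdot]$ and $\nabla R=0$. Together with $\omega_S$ they are equivalent to the first jet of $\pi$, and they describe the bracket of $A_S\cong TS\oplus\g_S$. The \textbf{local model} $\plin$ has the triple
\[(\{\cdot,\cdot\}_\lin,\nabla,\omega_S+R),\]
where $\{\cdot,\cdot\}_\lin$ is the fiberwise linear Poisson bracket. We call a diffeomorphism \textbf{fibered} if it preserves every fiber of $E$. Strict fibered diffeomorphisms do not change the local model.

Let $\g$ be the fiber of $\g_S$ at a base point. The curvature of $\nabla$ consists of inner derivations, so parallel transport defines a homomorphism $\pi_1(S)\to\mathrm{Out}(\g)$. Its image $\Gamma$ is the \textbf{outer holonomy group}, and its kernel defines a $\Gamma$-cover $\hS\to S$. From now on we assume:
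\begin{equation}\tag{A}
\g\ \text{is a compact Lie algebra and}\ \Gamma\ \text{is finite}.
\end{equation}
Thus $\g=\kk\oplus\z$, where $\z$ is the center and $\kk$ is the Lie algebra of a compact 1-connected group $K$. Accordingly, $\g_S=\kk_S\oplus\z_S$ and $R=R_\kk+R_\z$. We write points of $\g^*$ as $(x,z)\in\kk^*\times\z^*$, and we fix a basis $z_1,\ldots,z_q$ of $\z$, used as coordinates on $\z^*$.

The preimage $\hG\subset\mathrm{Aut}(\g)$ of $\Gamma$ is compact. Both $E$ and $\nabla$ are associated to a principal $\hG$-bundle with connection, whose quotient by $\hG^\circ$ is $\hS$. Let $\hE$ be the pullback of $E$ to $\hS$. The Casimirs of $\{\cdot,\cdot\}_\lin$ on $\hE$ are then the $K$-invariant functions on $\hS\times\g^*$, and $\nabla$ acts on them as the de Rham differential $d_{\hS}$. In particular, $R_\z=\sum_i z_ic_i$ for closed 2-forms $c_i$ on $\hS$. Define
\[c:\z^*\longrightarrow H^2(\hS),\qquad c(v)=\sum_i z_i(v)[c_i].\]
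Another splitting of $A_S$ changes $\nabla$ by inner derivations and the $c_i$ by exact forms, so $\Gamma$, $\hS$ and $c$ depend only on $A_S$. Consider the conditions:
\begin{enumerate}
\item[(c$_1$)] $c$ is onto;
\item[(c$_2$)] $\dim\ker c\leq1$;
\item[(c$_3$)] the map $H^1(\hS)\otimes\z^*\to H^3(\hS)$, $\beta\otimes v\mapsto\beta\wedge c(v)$, is injective.
\end{enumerate}
They appear in \cite[Section 6.2]{Thesis} for trivial symplectic foliations with compact leaves.

\subsection{The deformed models}

Let $\mathcal{Z}^k\subset\m^2\Omega^k_E$ consist of the forms with values in Casimirs of $\{\cdot,\cdot\}_\lin$. Then $(\mathcal Z^\bullet,\nabla)$ is a complex. As in \cite{V2}, a cocycle $\kappa\in\mathcal Z^2$ defines a \textbf{deformed model} $\pi_\kappa$, with triple
\[(\{\cdot,\cdot\}_\lin,\nabla,\omega_S+R+\kappa).\]
It has the same first jet and the same leaves as $\plin$. Integration over smooth cycles gives
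\[\per_\kappa:H_2(\hS)\longrightarrow\z\oplus\I,\qquad \per_\kappa(\alpha)=\int_\alpha(R_\z+\kappa).\]
The map $\per_0:H_2(\hS)\to\z$ has transpose $c$.

\begin{definition}
A \textbf{period map} is a $\Gamma$-equivariant linear map $H_2(\hS)\to\z\oplus\I$ whose first component is $\per_0$. We denote by $\mathcal D$ the group of germs of diffeomorphisms of $(\g^*,0)$ of the form
\[\tau(x,z)=(x,z+g(x,z)),\qquad g\in(\I\otimes\z^*)^\Gamma.\]
It acts on period maps by $\per\mapsto\tau^*\circ\per$.
\end{definition}

\begin{thmtwo}[complete version]
Let $S$ be an embedded symplectic leaf of $(M,\pi)$ satisfying {\rm(A)}.
\begin{enumerate}[(a)]
\item Assume that $\pi_1(S)$ is finitely generated and that {\rm(c$_2$)} and {\rm(c$_3$)} hold. Then every Poisson structure with the first jet of $\pi$ along $S$ is strictly isomorphic to some $\pi_\kappa$.
\item The assignment $\pi_\kappa\mapsto\per_\kappa$ induces a bijection between strict isomorphism classes of deformed models and $\mathcal D$-orbits of period maps.
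\item $\pi_\kappa$ is linearizable if and only if $\per_\kappa$ vanishes on $\ker\per_0$.
\item If $c$ is injective, the orbits in {\rm(b)} are in bijection with $\Hom_\Gamma(\ker\per_0,\I)$, and the orbit of $\per_0$ corresponds to $0$.
\end{enumerate}
\end{thmtwo}

\subsection{Some related results}

The case $\z=0$ is due to Vorobjev \cite{V2}, after Brahic \cite{Br}: he obtained the normal form $\pi_\kappa$ and showed that the class of $\kappa$ is the obstruction to linearization. This explains the examples of Davis and Wade \cite{DW}. That argument rests on two facts: the transverse Poisson structure is linear by Conn's theorem, and its Poisson vector fields are Hamiltonian. In the presence of a center, the transverse structure can be nonlinear (if $\dim\z\geq2$) and the leaf can have nonlinear holonomy. Excluding both by a condition on the first jet is the main point of part (a). Note that the center is never trivial under the hypotheses of \cite{CM,Rig}, unless $S$ is a point.

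Normal forms around non-compact leaves are also known under assumptions on a whole neighborhood of the leaf: that $\pi$ is regular (\cite[Theorem 1]{Thesis}, \cite{RT}), or that it has a proper symplectic integration \cite[Corollary 8.3]{PMCT}. The use of periods as transverse coordinates, in parts (c) and (d), comes from the regular case.

\subsection{Some comments on the proof}

Step 1 linearizes the semisimple directions along all of $S$. Its input is the local Levi decomposition of Monnier and Zung \cite{MZ}, and this is the only place where the Nash--Moser method enters. Step 2 treats the central directions. There we show that the transverse bracket and the holonomy together form an approximate 2-cocycle of $A_S$, with an error which is small compared to their own size; by (c$_2$) and (c$_3$), both must vanish. The principle is that of Thurston's stability theorem \cite{Th}, and the use of Hodge theory to find nearby leaves is inspired by \cite{CF}. Step 3 classifies the deformed models.

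\section{Gauge transformations and averaging}

The tools in this section are essentially known; compare \cite{V1,V2} and \cite[Section 4.2]{Thesis}.

For a closed 2-form $B$, the \textbf{gauge transformation} $\pi^B$ is given by $(\pi^B)^\sharp=\pi^\sharp(1+B^\flat\pi^\sharp)^{-1}$. We use only $B=d\lambda$, with $\lambda\in\m\Omega^1_E$. Such a $B$ vanishes on pairs of vectors tangent to $S$, so $\pi^B$ is defined near $S$ and has $(S,\omega_S)$ as a leaf. Let $\Pi_t$ be a path of Poisson structures with this leaf, and let $\lambda_t\in\m\Omega^1_E$. Then
\begin{equation}\label{E_moser}
\dot\Pi_t=\Lie_{\Pi_t^\sharp\lambda_t}\Pi_t\ \text{ for all }t\quad\Longleftrightarrow\quad\Pi_t=\Pi_0^{\,d\int_0^t\lambda_r\,dr}\ \text{ for all }t.
\end{equation}
Indeed, each side is equivalent to the pointwise differential equation $\dot\Pi_t^\sharp=-\Pi_t^\sharp(d\lambda_t)^\flat\Pi_t^\sharp$.

\begin{lemma}\label{L_gauge}
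\begin{enumerate}[(a)]
\item For $\lambda\in\m\Omega^1_E$, the structure $\pi^{d\lambda}$ is strictly isomorphic to $\pi$, and its triple is
\[\big(\{\cdot,\cdot\},\ D+\{\lambda,\cdot\},\ F+D\lambda+\tfrac12\{\lambda,\lambda\}\big).\]
\item For every strict $\psi$ there are a strict fibered $\phi$ and $\lambda\in\m\Omega^1_E$ with $\phi^*\psi^*\pi=\pi^{d\lambda}$.
\item If $\pi$ is linearizable, then it is strictly isomorphic to $\plin$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{E_moser}), the flow of $-(\pi^{td\lambda})^\sharp\lambda$ pulls $\pi^{td\lambda}$ back to $\pi$. This vector field vanishes on $S$ and maps $\m$ to $\m^2$, so its flow is strict. Since $d\lambda$ vanishes on pairs of vertical vectors, the vertical bracket is unchanged. Put $\eta=\iota_XF+(d-D)(\lambda(X))$. By (\ref{E_triple}), $\pi^\sharp\eta=D_X+\{\lambda(X),\cdot\}$, and evaluation on vertical and on horizontal vectors gives
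\[\eta+\iota_{\pi^\sharp\eta}d\lambda=\iota_X\big(F+D\lambda+\tfrac12\{\lambda,\lambda\}\big).\]
As $(\pi^{d\lambda})^\sharp$ sends this form to $\pi^\sharp\eta$, the triple is as stated.

(b) The germs $\psi_t=m_{1/t}\circ\psi\circ m_t$ are strict and extend smoothly to $\psi_0=\mathrm{Id}$. So $\Pi_t=\psi_t^*\pi$ satisfies $\dot\Pi_t=\Lie_{X_t}\Pi_t$, where $X_t$ vanishes on $S$ and $X_t\m\subset\m^2$. Write $X_t=Y_t+\Pi_t^\sharp\lambda_t$, with $Y_t$ vertical and $\lambda_t\in\m\Omega^1_E$. Then $Y_t\m\subset\m^2$, so the flow $\phi_t$ of $-Y_t$ is strict and fibered. The path $\phi_t^*\Pi_t$ satisfies the left side of (\ref{E_moser}) with the forms $\phi_t^*\lambda_t$. Take $\phi=\phi_1$.

(c) Let $\pi=\psi^*\plin$, and let $\ell:E\to E$ be the normal derivative of $\psi$. Then $\pi'=\ell^*\plin$ is strictly isomorphic to $\pi$ and equals its own local model. By (b), $\phi^*\pi=(\pi')^{d\lambda}$ for some $\phi$ and $\lambda$. Passing to local models gives $\plin=(\pi')^{d\lambda_1}$, where $\lambda_1$ is the linear part of $\lambda$. Now use (a).
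\end{proof}

\begin{definition}
A \textbf{Levi map} over an open $U\subset S$ is a $C^\infty(U)$-linear map $\mu$ from the sections of $\kk_S$ over $U$ to $\m$, such that
\[\{\mu(\xi),\mu(\eta)\}=\mu([\xi,\eta]),\qquad\mu(\xi)\equiv\xi\mod\m^2.\]
A function is \textbf{invariant} if it commutes with all $\mu(\xi)$.
\end{definition}

Equivalently, $\mu$ is a smooth family of Poisson maps $E_y\to\kk^*_{S,y}$, $y\in U$, whose linear parts are the projections.

We will use the following standard fact twice. An action of $\kk$ by vector fields vanishing at a point $e$ integrates to a right action of $K$ on arbitrarily small neighborhoods of $e$. To see this, let $V$ be the manifold acted on, and apply Reeb stability to the compact 1-connected leaf $K\times\{e\}$ of the foliation of $K\times V$ spanned by the vector fields $(\xi^l,\xi_V)$, with $\xi^l$ left invariant.

In particular, after a local trivialization of $\kk_S$, a Levi map gives an action of $K$ on the fibers of $E$. Averaging over $K$ defines a $C^\infty(S)$-linear projection $\Av$ onto the invariant functions, independent of the trivialization. It preserves $\m$ and $\m^2$, and on $\m/\m^2$ it induces the projection $\g_S\to\z_S$.

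\begin{lemma}\label{L_cocycle}
Let $\mu$ be a Levi map, and let $b$ be a $C^\infty(S)$-linear map from the sections of $\kk_S$ to $\m^2$, with
\[b([\xi,\eta])=\{\mu(\xi),b(\eta)\}-\{\mu(\eta),b(\xi)\}.\]
There is a unique $g\in\m^2$ with $\Av(g)=0$ and $b(\xi)=\{\mu(\xi),g\}$. It depends $C^\infty(S)$-linearly on $b$, and smoothly on parameters.
\end{lemma}

\begin{proof}
Uniqueness is clear, so we may work locally. For $e\in E$, the 1-form on $K$ whose value on $\xi^l_k$ is $b(\xi)(ek)$ is closed. It has a unique primitive $G_e$ of mean zero, which is smooth in $e$ and in the parameters, and which vanishes to second order for $e\in S$. Uniqueness gives $G_e(kk')=G_{ek}(k')$. Hence $g(e):=G_e(1)$ satisfies $g(ek)=G_e(k)$, and has the required properties.
\end{proof}

\section{Proof of Theorem 2, Step 1: Levi maps along the leaf}

\begin{proposition}\label{P_levi}
There is a Levi map $\mu$ over all of $S$. After a gauge transformation by some $\lambda\in\m^2\Omega^1_E$, it satisfies $D\mu(\xi)=\mu(\nabla\xi)$.
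\end{proposition}

On a single fiber, existence is the following part of \cite[Theorem 1.1]{MZ}.

\begin{theorem}[Monnier--Zung]\label{T_MZ}
Let $\pi_V$ be a smooth Poisson structure vanishing at $0$, and let $\kk$ be a compact semisimple subalgebra of its isotropy Lie algebra. There is a Lie algebra homomorphism from $\kk$ to the germs at $0$ of smooth functions, which sends each $\xi$ to $\xi$ plus terms of higher order.
\end{theorem}

To glue local Levi maps we need to connect them, with parameters. We do so by a conjugacy argument; for a related result, proved by the Nash--Moser method, see \cite{MMZ}.

\begin{lemma}\label{L_conj}
Let $\pi_V$ be a germ of Poisson structure on $V=(\g^*,0)$ which vanishes at $0$ and has isotropy Lie algebra $\g$. Let $\mu^0:V\to\kk^*$ be a Levi map, and let $\mu_y$ be a smooth family of Levi maps parameterized by a manifold $W$. There is a smooth family of Levi maps $\mu_{y,r}$, $(y,r)\in W\times[0,1]$, with $\mu_{y,0}=\mu^0$ and $\mu_{y,1}=\mu_y$.
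\end{lemma}

\begin{proof}
Let $\Sigma$ be a local symplectic groupoid of $\pi_V$ \cite{CDW}. Its source $\mathbf s$ is a Poisson map, its target $\mathbf t$ is anti-Poisson, their fibers are symplectically orthogonal, and both restrict to the identity on the Lagrangian submanifold of units $L^0\cong V$. Let $o$ be the unit at $0$. Since $\{0\}$ is a leaf, $\mathbf s^{-1}(0)$ and $\mathbf t^{-1}(0)$ coincide near $o$. This submanifold is therefore Lagrangian; denote its tangent space at $o$ by $\mathcal V$. It follows that $d\mathbf s=d\mathbf t$ at $o$.

Let $L$ be a germ of Lagrangian submanifold through $o$, transverse to $\mathcal V$. Then $\phi_L=\mathbf t\circ(\mathbf s_{|L})^{-1}$ is a germ of diffeomorphism of $V$, tangent to the identity. The functions $\mathbf s^*\phi_L^*g-\mathbf t^*g$ vanish on $L$, hence so do their Poisson brackets; this says that $\phi_L$ is a Poisson map. So $\mu^0\circ\phi_L$ is a Levi map.

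Choose Darboux coordinates identifying $\Sigma$ near $o$ with $T^*L^0$, such that $\mathcal V$ is tangent to the fiber. The germs $L$ as above are the graphs of the closed 1-forms vanishing at $0$, and rescaling these forms joins them to $L^0$. Thus it suffices to find a smooth family $L_y$ with $\mu_y=\mu^0\circ\phi_{L_y}$.

Consider the map
\[J_y=\mu_y\circ\mathbf s-\mu^0\circ\mathbf t:\Sigma\longrightarrow\kk^*.\]
It is a Poisson map, and it vanishes at $o$ together with its differential. It therefore generates a symplectic action of $K$ near $o$, fixing $o$. This action is smooth in $y$, as one sees by integrating on $W\times\Sigma$. Since $J_y$ vanishes on the Lagrangian $\mathbf s^{-1}(0)$, the action preserves $\mathcal V$. The Lagrangian complements of $\mathcal V$ in $T_o\Sigma$ form an affine space, so averaging $T_oL^0$ yields an invariant Lagrangian complement $\ell_y$.

The equivariant Darboux theorem gives an equivariant symplectic germ $(T_o\Sigma,0)\to(\Sigma,o)$ whose differential is the identity. It is obtained by averaging a fixed chart and applying Moser's argument with the radial primitive, so it is smooth in $y$. Let $L_y$ be the image of $\ell_y$. The Hamiltonian vector fields of $J_y$ are tangent to the Lagrangian $L_y$, so $J_y$ is constant on $L_y$, and hence zero. This is the equation $\mu_y=\mu^0\circ\phi_{L_y}$.
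\end{proof}

\begin{proof}[Proof of Proposition \ref{P_levi}]
Choose a locally finite family of coordinate balls $U_1,U_2,\ldots$ in $S$, and compact sets $C_j\subset U_j$ which cover $S$. By (\ref{E_structure}), radial parallel transport identifies the vertical Poisson structure over $U_j$ with a constant family $U_j\times(V,\pi_V)$. Theorem \ref{T_MZ} gives a constant Levi map $\mu^0$ over $U_j$.

Suppose that $\mu$ has been constructed on a neighborhood $U$ of $C=C_1\cup\dots\cup C_{j-1}$. Apply Lemma \ref{L_conj} over $W=U\cap U_j$. Let $\chi:S\to[0,1]$ have compact support in $W$ and equal $1$ near $C\cap C_j$. Then $\mu_{y,\chi(y)}$, extended by $\mu^0$, is a Levi map over $U_j$ which agrees with $\mu$ near $C\cap C_j$. The two glue to a Levi map near $C\cup C_j$, equal to $\mu$ near $C$. By local finiteness, the process yields a Levi map over $S$.

The expression $b_X(\xi)=D_X\mu(\xi)-\mu(\nabla_X\xi)$ lies in $\m^2$ and is $C^\infty(S)$-linear in $X$ and $\xi$. It is a cocycle in $\xi$, because $D_X$ and $\nabla_X$ are derivations of the brackets. Lemma \ref{L_cocycle} gives $\lambda\in\m^2\Omega^1_E$ with $b_X(\xi)=\{\mu(\xi),\lambda(X)\}$. The connection $D+\{\lambda,\cdot\}$ has the required property.
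\end{proof}

\section{Proof of Theorem 2, Step 2: The central directions}

In this section we prove part (a). Its hypotheses involve only the first jet, so it is enough to treat $\pi$ itself.

\subsection{Step 2.1: The reduced equations}

Apply Proposition \ref{P_levi}. There is a strict fibered diffeomorphism which pulls back sections $\xi$ of $\kk_S$ to $\mu(\xi)$, and sections $\zeta$ of $\z_S$ to $\Av(\zeta)$. Using it, we may assume that $\mu(\xi)=\xi$, that $D\xi=\nabla\xi$, and that the sections of $\z_S$ are invariant. None of these changes affects the local model.

Now pass to $\hE$, and write $\partial_i=\partial/\partial z_i$. Put
\[f_{ij}=\{z_i,z_j\},\qquad a_i=Dz_i,\qquad\Phi=F-R_\kk,\]
so that
\[\{g,h\}=\{g,h\}_\lin+\sum_{i,j}f_{ij}\,\partial_ig\,\partial_jh,\qquad D=\nabla+\sum_ia_i\wedge\partial_i.\]
The $f_{ij}$ are invariant by the Jacobi identity. The $a_i$ are invariant because $\{\xi,Dz_i\}=-\{\nabla\xi,z_i\}=0$. The form $\Phi$ is invariant because $\{F,\xi\}=\nabla^2\xi=\{R_\kk,\xi\}$. So all of them are $K$-invariant functions or horizontal forms on $\hS\times\g^*$, where $D$ acts as $d_{\hS}+\sum_ia_i\wedge\partial_i$. Moreover,
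\begin{equation}\label{E_small}
f_{ij},\quad a_i,\quad\Phi-\omega_S-\sum_iz_ic_i\quad\text{have coefficients in }\m^2.
\end{equation}
Since $DR_\kk=\nabla R_\kk=0$, the equations (\ref{E_structure}) give
\begin{equation}\label{E_reduced}
Df_{ij}=\sum_k\big(f_{kj}\,\partial_ka_i+f_{ik}\,\partial_ka_j\big),\qquad Da_i=\sum_kf_{ki}\,\partial_k\Phi,\qquad D\Phi=0.
\end{equation}

\subsection{Step 2.2: Reduction to a compact manifold}

\begin{lemma}\label{L_top}
There are a closed connected oriented manifold $N$ and a smooth map $\iota:N\to\hS$, onto on fundamental groups, such that $\iota^*\circ c:\z^*\to H^2(N)$ satisfies {\rm(c$_2$)} and {\rm(c$_3$)}.
\end{lemma}

\begin{proof}
The group $\pi_1(\hS)$ has finite index in $\pi_1(S)$, so it is finitely generated. Hence $\hS$ is homotopy equivalent to a CW complex $X$ with finite 1-skeleton. The finite subcomplexes $Y$ containing the 1-skeleton are connected, $\pi_1(Y)\to\pi_1(X)$ is onto, and $H_\bullet(X)$ is the direct limit of the $H_\bullet(Y)$. For large $Y$ we thus have $H^1(X)\cong H^1(Y)$, and any given finite dimensional subspace of $H^\bullet(X)$ injects into $H^\bullet(Y)$. Applying this to the images of the maps in (c$_2$) and (c$_3$), we find a $Y$ on which both conditions hold.

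Replace $Y$ by a homotopy equivalent finite simplicial complex in $\R^n$, with $n\geq\dim Y+5$. Let $N$ be the boundary of a smooth regular neighborhood. By general position, the retraction $N\to Y$ is 4-connected. Take for $\iota$ a smooth map homotopic to the composition $N\to Y\to\hS$.
\end{proof}

\subsection{Step 2.3: The vanishing argument}

Fix a Riemannian metric on $N$ and a point $n_0\in N$. Given $x\in\kk^*$ and $\sigma:N\to\z^*$, both small, we denote by $g^\sigma$ the pullback of a function or form $g$ along the map $n\mapsto(\iota(n),x,\sigma(n))$. We keep the notation $c_i$ for $\iota^*c_i$.

\begin{proposition}\label{P_vanishing}
For all $(x,z)$ close enough to $0$ there is a smooth map $\sigma:N\to\z^*$ such that
\[\sigma(n_0)=z,\qquad d\sigma_i=a_i^\sigma,\qquad f_{ij}^\sigma=0.\]
It tends uniformly to $0$ as $(x,z)\to0$.
\end{proposition}

\begin{proof}
Put $\beta_i=d\sigma_i-a_i^\sigma$ and $u_{ij}=f_{ij}^\sigma$. We first choose $\sigma$ such that $d^*\beta=0$. Consider the smooth map
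\[(x,\sigma)\longmapsto(d^*\beta,\sigma(n_0)),\]
from a neighborhood of $0$ in $\kk^*\times C^{2,1/2}(N,\z^*)$ to $C^{0,1/2}_0(N,\z^*)\times\z^*$, where the subscript denotes H\"older functions of mean zero. By (\ref{E_small}), it vanishes at the origin, and its derivative there with respect to $\sigma$ is the isomorphism $\sigma\mapsto(\Delta\sigma,\sigma(n_0))$. The implicit function theorem gives, for small $(x,z)$, a solution of $d^*\beta=0$, $\sigma(n_0)=z$. It is smooth by elliptic regularity, and $\epsilon:=|x|+\sup|\sigma|$ tends to $0$ with $(x,z)$.

We claim that $u$ and $\beta$ vanish when $\epsilon$ is small. For a horizontal form $g$, the chain rule gives
\[d(g^\sigma)=(Dg)^\sigma+\sum_k\beta_k\wedge(\partial_kg)^\sigma.\]
Apply this to $f_{ij}$, $a_i$ and $\Phi$, and use (\ref{E_reduced}):
\begin{align*}
du_{ij}&=\sum_k\big(u_{kj}(\partial_ka_i)^\sigma+u_{ik}(\partial_ka_j)^\sigma+\beta_k(\partial_kf_{ij})^\sigma\big),\\
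d\beta_i&=-\sum_k\big(u_{ki}(\partial_k\Phi)^\sigma+\beta_k\wedge(\partial_ka_i)^\sigma\big),\\
d(\Phi^\sigma)&=\sum_k\beta_k\wedge(\partial_k\Phi)^\sigma.
\end{align*}
By (\ref{E_small}), the terms $(\partial_kf_{ij})^\sigma$, $(\partial_ka_i)^\sigma$ and $(\partial_k\Phi)^\sigma-c_k$ are uniformly bounded by a constant times $\epsilon$. Let $\|\cdot\|$ be the $L^2$-norm, and set $\rho=\|u\|+\|\beta\|$. Write $O(\epsilon\rho)$ for a form whose norm is at most $C\epsilon\rho$, with $C$ independent of $(x,z)$. The three equations become
\begin{align}
du_{ij}&=O(\epsilon\rho),\label{E_one}\\
d\beta_i+\sum_ku_{ki}c_k&=O(\epsilon\rho),\label{E_two}\\
d(\Phi^\sigma)-\sum_k\beta_k\wedge c_k&=O(\epsilon\rho).\label{E_three}
\end{align}

Let $\bar u$ be the mean value of $u$. By (\ref{E_one}) and the Poincar\'e inequality, $u-\bar u=O(\epsilon\rho)$. The harmonic projection is bounded on $L^2$ and kills exact forms. So (\ref{E_two}) shows that the classes $\sum_k\bar u_{ki}[c_k]\in H^2(N)$ are $O(\epsilon\rho)$. The linear map which assigns these classes to a skew-symmetric matrix is injective: by (c$_2$), a matrix in its kernel has rank at most one, and so it is zero. Therefore $\bar u=O(\epsilon\rho)$, and
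\[u=O(\epsilon\rho).\]

Now (\ref{E_two}) gives $d\beta=O(\epsilon\rho)$. Let $\bar\beta$ be the harmonic part of $\beta$. Since $d^*\beta=0$, Hodge theory gives $\beta-\bar\beta=O(\epsilon\rho)$. The harmonic projection of (\ref{E_three}) then shows that $\sum_k[\bar\beta_k]\wedge[c_k]\in H^3(N)$ is $O(\epsilon\rho)$. By (c$_3$), $\bar\beta=O(\epsilon\rho)$, and hence
\[\beta=O(\epsilon\rho).\]

We have proved that $\rho\leq C\epsilon\rho$. So $\rho=0$ as soon as $C\epsilon<1$.
\end{proof}

\begin{proof}[Proof of part (a) of Theorem 2]
Consider the connection on $\hS\times\g^*$ with horizontal lifts $X+\sum_ia_i(X)\partial_i$. By Proposition \ref{P_vanishing}, the $f_{ij}$ vanish near $0$ in the fiber over $y_0=\iota(n_0)$. Along a horizontal curve, the first equation in (\ref{E_reduced}) is a homogeneous linear differential equation for the $f_{ij}$. Since $\hS$ is connected, they vanish near $\hS\times\{0\}$. Thus $\{\cdot,\cdot\}=\{\cdot,\cdot\}_\lin$.

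The second equation in (\ref{E_reduced}) now says that the connection is flat. By Proposition \ref{P_vanishing}, parallel transport along the image of a loop in $N$ based at $n_0$ fixes all small $(x,z)$. Such loops represent all of $\pi_1(\hS,y_0)$, so the germinal holonomy is trivial. Hence every $\zeta\in\z$ extends from the fiber over $y_0$ to a unique germ $\tilde\zeta$ along $\hS$ with $D\tilde\zeta=0$. Since the $a_i$ are $K$-invariant and have coefficients in $\m^2$, the function $\tilde\zeta$ is $K$-invariant and $\tilde\zeta\equiv\zeta$ modulo $\m^2$. So $\tilde\zeta$ is a Casimir of the pullback of $\pi$ to $\hE$. By averaging, we may assume that the linear map $\zeta\mapsto\tilde\zeta$ is $\Gamma$-equivariant.

We obtain a strict fibered diffeomorphism $\phi$ of $E$, with $\phi^*\xi=\xi$ for sections $\xi$ of $\kk_S$, and whose lift satisfies $\phi^*\zeta=\tilde\zeta$. The triple of $\phi_*\pi$ is of the form $(\{\cdot,\cdot\}_\lin,\nabla,\omega_S+R+\kappa)$, with $\kappa\in\m^2\Omega^2_E$. Comparing (\ref{E_structure}) for this triple and for $\plin$, we find $\{\kappa,\cdot\}_\lin=0$ and $\nabla\kappa=0$. Therefore $\phi_*\pi=\pi_\kappa$.
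\end{proof}

\section{Proof of Theorem 2, Step 3: The periods}

\begin{lemma}\label{L_deRham}
Integration induces an isomorphism $H^2(\mathcal Z^\bullet,\nabla)\cong\Hom_\Gamma(H_2(\hS),\I)$.
\end{lemma}

\begin{proof}
On $\hS$, consider the sheaves of germs of forms which depend on a parameter in $(\g^*,0)$, are $K$-invariant in it, and vanish to second order at $0$. These sheaves are fine. By the Poincar\'e lemma with parameters, they resolve the constant sheaf with stalk $\I$. Integration maps this resolution to the one by smooth singular cochains with values in $\I$. As in the sheaf theoretic proof of de Rham's theorem, it identifies the second cohomology of the global sections with $H^2(\hS;\I)=\Hom(H_2(\hS),\I)$. Finally, take invariants under the finite group $\Gamma$.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem 2]
By Lemma \ref{L_deRham}, every period map is of the form $\per_\kappa$. Also, if $\per_\kappa=\per_{\kappa'}$, then $\kappa'-\kappa=\nabla\lambda$ with $\lambda\in\mathcal Z^1$, and so $\pi_{\kappa'}=\pi_\kappa^{d\lambda}$ is strictly isomorphic to $\pi_\kappa$.

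An element $\tau\in\mathcal D$ is a $\hG$-equivariant Poisson automorphism of $(\g^*,0)$. It therefore defines a strict fibered diffeomorphism of $E$, which preserves $\{\cdot,\cdot\}_\lin$, $\nabla$ and $\omega_S+R_\kk$. Thus $\tau^*\pi_\kappa$ is a deformed model with period map $\tau^*\circ\per_\kappa$. This shows that period maps in the same orbit give strictly isomorphic structures.

Conversely, let $\pi_\kappa$ and $\pi_{\kappa'}$ be strictly isomorphic. By Lemma \ref{L_gauge} (b),
\[\phi^*\pi_{\kappa'}=\pi_\kappa^{d\lambda}\]
for a strict fibered $\phi$ and some $\lambda\in\m\Omega^1_E$. In particular, $\phi$ preserves $\{\cdot,\cdot\}_\lin$. On $\hE$, the $z_i$ are Casimirs of $\pi_{\kappa'}$, and gauge transformations do not change Casimirs. So the $\phi^*z_i$ are Casimirs of $\pi_\kappa$, that is, $\phi^*z_i\in z_i+\I$. As the lift of $\phi$ commutes with $\Gamma$, there is $\tau\in\mathcal D$ with $\tau^*z_i=\phi^*z_i$. Pulling the equation back by $\tau^{-1}$, which moves $\per_\kappa$ within its orbit, we may assume that $\phi^*z_i=z_i$.

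The strict fibered isotopy $\phi_t=m_{1/t}\circ\phi\circ m_t$ starts at the identity, and it preserves $\{\cdot,\cdot\}_\lin$ and the $z_i$. Hence $\Pi_t=\phi_t^*\pi_{\kappa'}$ satisfies $\dot\Pi_t=\Lie_{Y_t}\Pi_t$, where $Y_t$ is a vertical derivation of $\{\cdot,\cdot\}_\lin$ with $Y_tz_i=0$ and $Y_t\m\subset\m^2$. Lemma \ref{L_cocycle}, applied to $\xi\mapsto -Y_t\xi$, gives $h_t\in\m^2$ such that $Y_t$ and $\{h_t,\cdot\}_\lin$ agree on the sections of $\kk_S$. Both kill the $z_i$, so they are equal. Let $D_t$ be the connection of $\Pi_t$. By (\ref{E_triple}), $Y_t=\Pi_t^\sharp(dh_t-D_th_t)$, and so
\[\dot\Pi_t=\Lie_{\Pi_t^\sharp(-D_th_t)}\Pi_t.\]
By (\ref{E_moser}), $\phi^*\pi_{\kappa'}$ is a gauge transformation of $\pi_{\kappa'}$. Consequently $\pi_{\kappa'}=\pi_\kappa^{d\lambda'}$ for some $\lambda'\in\m\Omega^1_E$. Comparing the triples by Lemma \ref{L_gauge} (a), we get $\{\lambda',\cdot\}_\lin=0$ and $\kappa'-\kappa=\nabla\lambda'$. By Stokes' theorem, $\per_{\kappa'}=\per_\kappa$.
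\end{proof}

\begin{proof}[Proof of parts (c) and (d) of Theorem 2]
By Lemma \ref{L_gauge} (c) and part (b), $\pi_\kappa$ is linearizable exactly when $\per_\kappa$ lies in the orbit of $\per_0$. Every element of this orbit vanishes on $\ker\per_0$.

Choose a $\Gamma$-equivariant linear map $r:\z\to H_2(\hS)$ with $\per_0\circ r\circ\per_0=\per_0$. Given a period map $\per$, define $\tau\in\mathcal D$ by $\tau^*\zeta=\zeta+(\per-\per_0)(r\zeta)$, for $\zeta\in\z$. Then
\[\tau^*\circ\per_0=\per\circ r\circ\per_0.\]
If $\per$ vanishes on $\ker\per_0$, the right side equals $\per$. This proves (c).

If $c$ is injective, then $\per_0\circ r=\mathrm{Id}$ and $H_2(\hS)=r(\z)\oplus\ker\per_0$. In this case $\tau^*\zeta=\per(r\zeta)$, and $(\tau^{-1})^*\circ\per$ is the only element of the orbit of $\per$ which agrees with $\per_0$ on $r(\z)$. Restricting it to $\ker\per_0$ gives the bijection in (d).
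\end{proof}

Condition (c$_1$) means that $\ker\per_0=0$. So parts (a) and (c) give:

\begin{corollary}\label{C_lin}
If {\rm(A)}, {\rm(c$_1$)}, {\rm(c$_2$)} and {\rm(c$_3$)} hold and $\pi_1(S)$ is finitely generated, then $\pi$ is linearizable around $S$.
\end{corollary}

\section{Proofs of the remaining statements}

\subsection{The integrable case}

Let $A_S\cong TP/G$, with $G$ compact. Passing to a component, we may assume that $P$ is connected. The outer holonomy is the composition $\pi_1(S)\to G/G^\circ\to\mathrm{Out}(\g)$, so (A) holds. Moreover, $\hS=S_1/\Gamma_0$, where $S_1=P/G^\circ$ and $\Gamma_0$ is the kernel of $G/G^\circ\to\Gamma$. The computation below follows the one in \cite[Section 6.2]{Thesis}.

\begin{lemma}\label{L_bundle}
\begin{enumerate}[(a)]
\item If $H^2(P)=0$, then {\rm(c$_1$)}, {\rm(c$_2$)} and {\rm(c$_3$)} hold.
\item If $H^1(P)=0$, then $H^1(\hS)=0$, $c$ is injective, and $\ker\per_0$ is the space of $\Gamma_0$-coinvariants of $H_2(P)$.
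\end{enumerate}
\end{lemma}

\begin{proof}
The group $[G^\circ,G^\circ]$ has no cohomology in degrees one and two. So, in these degrees, $P$ has the cohomology of the principal torus bundle $P/[G^\circ,G^\circ]\to S_1$. This is computed by invariant forms, which are generated over $\Omega^\bullet(S_1)$ by connection forms $\theta_1,\ldots,\theta_q$; we choose their signs such that $d\theta_i=c_i$. The exact invariant 2-forms are
\[d\Big(\alpha+\sum_ig_i\theta_i\Big)=d\alpha+\sum_ig_ic_i+\sum_idg_i\wedge\theta_i,\]
and a form $\gamma+\sum_i\beta_i\wedge\theta_i+\frac12\sum_{i,j}u_{ij}\theta_i\wedge\theta_j$, with $u$ skew-symmetric, is closed if and only if
\[du_{ij}=0,\qquad d\beta_i+\sum_ku_{ki}c_k=0,\qquad d\gamma=\sum_k\beta_k\wedge c_k.\]
From the first formula, $H^1(P)=0$ implies that $H^1(S_1)=0$ and that $\z^*\to H^2(S_1)$ is injective. It also shows that the sequence
\begin{equation}\label{E_exact}
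\z^*\longrightarrow H^2(S_1)\longrightarrow H^2(P)
\end{equation}
is exact. We claim that its last map is onto exactly when (c$_2$) and (c$_3$) hold on $S_1$. If they hold, a closed form has $u=0$ and exact $\beta_i$, so it is cohomologous to a basic form. If (c$_3$) fails, there is a closed form with $u=0$ and some $\beta_i$ not exact. If (c$_2$) fails, we may assume that $c_1=d\eta_1$ and $c_2=d\eta_2$, and then $(\theta_1-\eta_1)\wedge(\theta_2-\eta_2)$ is a closed form with $u\neq0$. Neither is cohomologous to a basic form.

Thus $H^2(P)=0$ implies the three conditions on $S_1$. They descend to $\hS$, because $H^\bullet(\hS)\to H^\bullet(S_1)$ is injective. This proves (a), and the first two claims in (b) follow in the same way. When $H^1(P)=0$, the last map in (\ref{E_exact}) is onto, so $H_2(P)$ is the kernel of $H_2(S_1)\to\z$. Taking $\Gamma_0$-coinvariants finishes the proof.
\end{proof}

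Theorem 1 follows from Lemma \ref{L_bundle} (a) and Corollary \ref{C_lin}. The version of Theorem 2 in the introduction follows from Lemma \ref{L_bundle} (b) and the complete version: since $G$ acts on $\I$ through $\Gamma$, we have $\Hom_\Gamma(\ker\per_0,\I)=\Hom_G(H_2(P),\I)$.

\subsection{Proof of Theorem 3}

Since $\pi_1(S)$ is finite, (A) holds and $H^1(\hS)=0$. So (c) implies (a) by Corollary \ref{C_lin}, and clearly (a) implies (b). The remaining implication holds for any fundamental group:

\begin{proposition}
Assume {\rm(A)} and $\g\neq0$. If {\rm(c$_1$)} or {\rm(c$_2$)} fails, there is a non-linearizable Poisson structure with the infinite jet of $\plin$ along $S$.
\end{proposition}

\begin{proof}
Identify $\g^*/K$ with the product of a closed Weyl chamber and $\z^*$. The finite group $\Gamma\subset\mathrm{Out}(\kk)\times\mathrm{Gl}(\z)$ acts on this cone faithfully by linear maps, so it acts freely on a dense open set. Fix a $\hG$-invariant norm on $\g^*$. We can then find a nonzero smooth $K$-invariant function $\chi$, supported in the shell $1<|\cdot|<2$, whose $\Gamma$-translates have disjoint supports. The function
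\[h=\sum_{n\geq1}e^{-2^n}\chi(2^n\,\cdot)\]
is smooth and flat at $0$, its germ is nonzero, and the supports of its $\Gamma$-translates meet only at $0$.

Suppose that (c$_1$) fails. Choose a linear function $\ell$ on $H_2(\hS)$ which does not vanish on $\ker\per_0$, and a closed 2-form $\eta$ on $\hS$ representing it. The cocycle $\kappa=\sum_{\gamma\in\Gamma}\gamma_*(h\eta)$ descends to $E$ and is flat along $S$. For $\alpha\in\ker\per_0$, we have $\per_\kappa(\alpha)=\ell(\alpha)h$ on the support of $h$. By Theorem 2 (c), $\pi_\kappa$ is not linearizable.

Suppose that (c$_2$) fails. For $v\in\ker c$ the form $\langle v,R_\z\rangle$ is exact on $\hS$. Choose primitives which are linear and $\Gamma$-equivariant in $v$, and extend them by zero on an invariant complement of $\ker c$. They define a gauge transformation $\pi'$ of $\plin$, by an element of $\Omega^1(S,\z_S)$, for which $\langle v,R_\z\rangle=0$ for all $v\in\ker c$. The constant vector fields $\partial_v$ on $\hE$, for $v\in\ker c$, then preserve $\pi'$. For linearly independent $v,w\in\ker c$, put
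\[\pi''=\pi'+\sum_{\gamma\in\Gamma}\gamma_*(h\,\partial_v\wedge\partial_w).\]
This bivector is Poisson, because $h$ is a Casimir of $\pi'$, the Poisson vector fields $\partial_v$ and $\partial_w$ commute, and the summands have disjoint supports away from $\hS$. It descends to $E$, and it has the infinite jet of $\pi'$. The $z_i$ are Casimirs of $\pi'$, so where $h\neq0$ the rank of $\pi''$ exceeds that of $\pi'$ by two. As $\pi'$ has maximal rank on a dense set, $\pi''$ is not isomorphic to $\pi'$ around $S$. Finally, transport $\pi''$ by a strict isomorphism from $\pi'$ to $\plin$.
\end{proof}

\subsection{Proof of Theorem 4}

We use Theorem 8.2 of \cite{FM}: $\pi$ is linearizable around $Z$ if and only if the Lie algebroid $T^*M$ is. The latter means that, near $Z$, it is isomorphic to the action algebroid $A_Z\ltimes\nu_Z$ of the canonical representation of $A_Z=T^*M_{|Z}$ on the normal bundle, by a map which is the identity on $A_Z$. We produce such an isomorphism by the method of Euler-like vector fields \cite{BLM}. Let $I_Z$ be the vanishing ideal of $Z$. A vector field $X$ is \textbf{Euler-like} if it vanishes on $Z$ and $Xg-g\in I_Z^2$ for all $g\in I_Z$. Near $Z$, it is then the Euler vector field of a tubular neighborhood \cite{BLM}. Call a derivation $\delta$ of the Lie algebroid $T^*M$ Euler-like if its symbol is Euler-like and all sections in its image vanish on $Z$.

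Such derivations exist near each leaf $S\subset Z$. Indeed, $S$ is compact and satisfies (A), so we may replace $M$ by a tube in the local model, with respect to a $\hG$-invariant metric. The cotangent algebroid of the local model is the action algebroid $A_S\ltimes E$ \cite{FM}. Since $Z$ is a union of leaves, it meets the tube in the bundle associated to a $\hG$-invariant closed submanifold of a ball in $\g^*$. Averaging gives a $\hG$-invariant Euler-like vector field for this submanifold. It induces a vertical vector field $X$ on the tube, which is Euler-like for $Z$ and commutes with the action of $A_S$. The formula $\delta(g\,\alpha)=X(g)\alpha$, for sections $\alpha$ of $A_S$, defines an Euler-like derivation.

Functions of the radius in these tubes provide compactly supported Casimirs $\chi_n:M\to[0,1]$, $n\geq1$, such that the interiors of the sets $\{\chi_n=1\}$ cover $Z$. On the union of these interiors, the Casimirs $\chi_n\prod_{j<n}(1-\chi_j)$ form a locally finite partition of unity. A derivation multiplied by a Casimir is again a derivation. So we can glue the local derivations to an Euler-like derivation $\delta$ on a neighborhood $U$ of $Z$. We may assume that $U\subset\nu_Z$ is star-shaped and that the symbol of $\delta$ is the Euler vector field $X$.

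For $0<t\leq1$, the flow of $\delta$ at time $\log t$ is a fiberwise invertible Lie algebroid morphism $\Psi_t:T^*U\to T^*U$ covering $m_t$. In a local frame, $\delta=X+B$ for a matrix $B$ vanishing on $Z$, and
\[\dot\Psi_t(e)=-t^{-1}B(te)\Psi_t(e).\]
The coefficient of this linear equation is smooth at $t=0$. Hence $\Psi_t$ extends smoothly to a fiberwise invertible morphism $\Psi_0:T^*U\to A_Z$, which covers the projection and is the identity over $Z$. It identifies $T^*U$ with the action algebroid of an action of $A_Z$ on $U$. Since $\Psi_0\circ\Psi_t=\Psi_0$, the vector fields of this action are invariant under the $m_t$. They are therefore linear, and the action is the canonical representation. \qed

\section{Remarks and examples}

\subsection{Two examples}

Let $S=T^*S^2$ and $\g=\mathfrak u(n)$, and suppose that $c\neq0$. For instance, $A_S$ may come from a principal $U(n)$-bundle with nonzero first Chern class. By Theorem 3, $\pi$ is linearizable around $S$. The leaf is not compact and $\g$ is not semisimple, so neither \cite{CM,Rig,FM} nor \cite{V2} applies. If instead $c=0$, not even the infinite jet of $\plin$ determines the germ.

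Let $S=S^2\times S^2$ and $\g=\mathfrak u(2)$, again with $c\neq0$. The algebroid $A_S$ is not integrable if the image of $c$ is an irrational line. In either case $\ker\per_0$ is one-dimensional, and the strict isomorphism classes with the given first jet are in bijection with $\I$. They are thus parameterized by the smooth germs $h(|x|^2,z)$ on $\R^3\times\R$ which vanish to second order at the origin.

\subsection{On the hypotheses}

Condition (c$_3$) cannot be omitted from Theorem 2 (a). On $T^2\times\R$, consider the triple with zero bracket, $D=d_{T^2}+z^2d\theta_1\wedge\partial_z$ and $F=(1+z)d\theta_1\wedge d\theta_2$. It satisfies (c$_1$) and (c$_2$). The leaf $z=0$ has nontrivial holonomy, which is not the case for any $\pi_\kappa$ with this first jet.

Finite generation of $\pi_1(S)$ cannot be omitted there either. The group of germs of diffeomorphisms of $(\R,0)$ which are infinitely tangent to the identity is perfect \cite{Ser}, so it contains a nontrivial countable perfect subgroup. Realize this subgroup as the fundamental group of a manifold $B$, and let $S=T^*B$. Suspension gives the germ of a flat connection $D$ on $S\times\R$. The triple $(0,D,\omega_S)$ satisfies (A), (c$_2$) and (c$_3$), since $H^1(S)=0$, but the leaf has nontrivial holonomy.

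We do not know whether (c$_3$) is always necessary for the first jet to determine the germ. Also, our results concern Poisson structures with a fixed first jet; they do not extend the $C^p$-$C^1$-rigidity statement of \cite{Thesis,Rig}.

\begin{thebibliography}{99}

\bibitem{Br} O.~Brahic, \emph{Normal forms of Poisson structures near a symplectic leaf}, arXiv:math/0403136.

\bibitem{BLM} H.~Bursztyn, H.~Lima, E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem{Conn} J.~Conn, \emph{Normal forms for smooth Poisson structures}, Ann. of Math. \textbf{121} (1985).

\bibitem{CDW} A.~Coste, P.~Dazord, A.~Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. Univ. Lyon (1987).

\bibitem{CF} M.~Crainic, R.~L.~Fernandes, \emph{Stability of symplectic leaves}, Invent. Math. \textbf{180} (2010).

\bibitem{PMCT} M.~Crainic, R.~L.~Fernandes, D.~Mart\'{\i}nez Torres, \emph{Poisson manifolds of compact types (PMCT 1)}, arXiv:1510.07108.

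\bibitem{CM} M.~Crainic, I.~\Marcut, \emph{A normal form theorem around symplectic leaves}, J. Differential Geom. \textbf{92} (2012).

\bibitem{RT} M.~Crainic, I.~\Marcut, \emph{Reeb--Thurston stability for symplectic foliations}, Math. Ann. \textbf{363} (2015).

\bibitem{DW} B.~L.~Davis, A.~Wade, \emph{Nonlinearizability of certain Poisson structures near a symplectic leaf}, arXiv:math/0406611.

\bibitem{FM} R.~L.~Fernandes, I.~\Marcut, \emph{Poisson geometry around Poisson submanifolds}, arXiv:2205.11457.

\bibitem{Thesis} I.~\Marcut, \emph{Normal forms in Poisson geometry}, Ph.D. thesis, Utrecht University, 2013, arXiv:1301.4571.

\bibitem{Rig} I.~\Marcut, \emph{Rigidity around Poisson submanifolds}, Acta Math. \textbf{213} (2014).

\bibitem{MMZ} E.~Miranda, P.~Monnier, N.~T.~Zung, \emph{Rigidity of Hamiltonian actions on Poisson manifolds}, Adv. Math. \textbf{229} (2012).

\bibitem{MZ} P.~Monnier, N.~T.~Zung, \emph{Levi decomposition for smooth Poisson structures}, J. Differential Geom. \textbf{68} (2004).

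\bibitem{Ser} F.~Sergeraert, \emph{Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e}, Invent. Math. \textbf{39} (1977).

\bibitem{Th} W.~Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974).

\bibitem{V1} Yu.~Vorobjev, \emph{Coupling tensors and Poisson geometry near a single symplectic leaf}, Banach Center Publ. \textbf{54} (2001).

\bibitem{V2} Yu.~Vorobjev, \emph{Poisson equivalence over a symplectic leaf}, arXiv:math/0503628.

\end{thebibliography}

\end{document}
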